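\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{a4wide,amssymb,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{corol}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newcommand{\cO}{\mathcal O}\newcommand{\cX}{\mathcal X}\newcommand{\cL}{\mathcal L}
\newcommand{\N}{\mathfrak N}\newcommand{\W}{\mathfrak W}\newcommand{\M}{\mathfrak M}
\newcommand{\Z}{\mathbb Z}\newcommand{\C}{\mathbb C}\newcommand{\R}{\mathbb R}\newcommand{\TT}{\mathbb T}
\newcommand{\ii}{\mathrm i}\newcommand{\sA}{\mathsf A}\newcommand{\sW}{\mathsf W}
\DeclareMathOperator{\RHom}{RHom}\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}\DeclareMathOperator{\ch}{ch}\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Bun}{Bun}\DeclareMathOperator{\re}{Re}\DeclareMathOperator{\im}{Im}

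\begin{document}
\title[Instanton counting on line bundles over curves]{Instanton counting on line bundles over curves\\ and $q$-deformed Yang--Mills theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aganagic, Ooguri, Saulina and Vafa conjectured that the partition function of $U(r)$ Vafa--Witten theory on a line bundle of degree $-p$ over a curve of genus $g$ is that of $q$-deformed Yang--Mills theory on the curve. We give the four-dimensional side an algebro-geometric definition and prove the conjecture for all $r\ge1$, $p\ge1$ and $g\ge0$, including the contribution of point-like instantons. The definition integrates the Chern--Simons integrand of the boundary over moduli stacks of logarithmic Higgs sheaves on a stacky ruled surface. We show that wall-crossing for these stacks is pulled back from the curve at infinity. This yields a closed formula for their Verlinde-type indices in every rank and for every polarization.
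\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be the total space of a line bundle $L$ of degree $-p<0$ over a smooth complex projective curve $\Sigma$ of genus $g$. The subject of this paper is the instanton partition function of $X$. Following work of Vafa in genus one \cite{Va}, Aganagic, Ooguri, Saulina and Vafa \cite{AOSV} conjectured that in rank $r$ it is, up to normalization,
\begin{equation}\label{qym}
Z^{q\mathrm{YM}}=\sum_{n}\ \psi(e^{-g_sn})\,e^{-\frac{pg_s}{2}\sum_a n_a^2}\prod_{a<b}\Bigl(2\sinh\frac{g_s(n_a-n_b)}2\Bigr)^{2-2g}.
\end{equation}
Here $g_s>0$, $v\in\C$, and $n=\{n_1,\dots,n_r\}$ runs over the subsets of $v+\Z$ with $r$ elements. The symmetric Laurent polynomial $\psi$ is an optional Wilson line. For $\psi=1$ and $v=\frac{r-1}2-\frac{\ii\theta}{pg_s}$ one recovers, up to an elementary factor, the sum over representations of $U(r)$ written in \cite{AOSV}.

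The conjecture was compared with instanton counting in genus zero and one in \cite{AOSV,FMP,GSST}, and a path integral argument was given in \cite{BoT}. For $g=0$, Bruzzo, Poghossian and Tanzini \cite{BPT} computed the Poincar\'e polynomials of the moduli spaces of framed sheaves. They also proposed a stacky compactification to account for the holonomy at infinity, whose moduli theory was developed in \cite{BS}. For $g\ge2$ and $r\ge2$ the boundary of $X$ carries moduli of irreducible flat connections, and we know of no earlier identification of \eqref{qym} with a count of instantons.

Since $X$ is not compact, the conjecture is a mathematical statement only after a boundary condition has been fixed. We fix it by coupling to Chern--Simons theory at infinity, as suggested by the genus zero analysis of \cite{GSST}. This gives a series $Z^{\mathrm{inst}}$, defined in \eqref{zinst}, whose terms are virtual integrals over moduli stacks of Higgs sheaves. Put
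$$Q=e^{-4\pi^2/g_s},\qquad \kappa=\frac{4\pi^2}{pg_s},\qquad \hat\eta=\prod_{l\ge1}(1-Q^l).$$
Our main result, Theorem \ref{main}, is that for all $r$, $p$ and $g$
$$Z^{\mathrm{inst}}=\kappa^{r(g-1)}\,\hat\eta^{\,r(2g-2)}\,Z^{q\mathrm{YM}}.$$
The power of $\hat\eta$ comes from point-like instantons. It was left undetermined in \cite{AOSV}.

We start from a polarization close to the fibre class and cross walls, as is done for Betti numbers in \cite{Yo,Mo}. The external tools are the index formula of Teleman and Woodward \cite{TW} and Halpern-Leistner's nonabelian localization \cite{HL}. We use the latter in the manner of Karpov and Moreira \cite{KM}. Two steps are new. The first is that all wall-crossing factors come from the curve at infinity, which leads to a closed formula for the invariants (Theorem \ref{index}). The second is that the Chern--Simons integral is a twisted trace, with respect to which the instanton sum on $X$ is conjugate to the sum over all vector bundles on $\Sigma$.

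Section \ref{phys} explains the physical origin of our definition. Section \ref{moduli} introduces the moduli stacks, and Section \ref{indices} computes their indices. The partition function is defined and computed in Section \ref{partition}. Section \ref{checks} treats some special cases.

\section{Physical motivations}\label{phys}

Nothing in this section is used in the proofs.

The Ooguri--Strominger--Vafa conjecture \cite{OSV} expresses the partition function of D4--D2--D0 black holes on a Calabi--Yau threefold through the square of the topological string partition function. The test carried out in \cite{AOSV} takes the threefold $L\oplus L^{-1}K_\Sigma\to\Sigma$, with $r$ D4-branes on $X$, and has two steps. First, the Vafa--Witten theory \cite{VW} on the branes is replaced by \eqref{qym}. Second, \eqref{qym} is factorized at large $r$ into topological string amplitudes. The second step is a calculation with an explicit series. We are concerned with the first.

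For $g=0$, Poisson summation turns \eqref{qym} into a series in $Q$ whose coefficients are Chern--Simons amplitudes of the lens space $\partial X$. The two-dimensional theory thus treats the boundary value of the gauge field as dynamical \cite[\S3.3]{GSST}. In general $\partial X$ is a circle bundle over $\Sigma$. Its Chern--Simons amplitudes are integrals over moduli of bundles on $\Sigma$, and the integrand is the product of the exponential of the symplectic class, a Gaussian and an $\hat A$-class \cite{BW,BlT}.

One should therefore pull this integrand back by restriction to infinity, and multiply it by the Euler class of the fibres of the restriction map. These fibres are the moduli spaces of framed sheaves. When obstructions are present, the Euler class is replaced by the virtual class of a moduli space of Higgs sheaves, as in \cite{TT}.

\section{Moduli of Higgs sheaves on stacky ruled surfaces}\label{moduli}

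\subsection{Stacky ruled surfaces}
Let $C$, $C_\infty$ and $F$ be the zero section, the section at infinity and a fibre of $\mathbb P(\cO\oplus L)$. Let $\pi\colon\cX\to\Sigma$ be the $p$-th root stack of this surface along $C_\infty$, and let $D$ be its divisor at infinity, so that $pD=C_\infty$. For $g=0$ this is the stack of \cite{BPT}. One has
$$D^2=D\cdot F=\tfrac1p,\qquad D\cdot C=0,\qquad \Omega:=K_\cX(D)=\pi^*K_\Sigma(-C).$$
A $p$-th root of $L^{-1}$ identifies $D$ with $\Sigma\times B\mu_p$. The restriction to $D$ of a torsion-free sheaf $E$ is thus a collection of sheaves $V_\alpha$ on $\Sigma$, indexed by $\alpha\in\Z/p$. We number them so that $\cO(D)$ restricts to a line bundle of degree one with $\alpha=1$.

The \emph{class} of $E$ is $\gamma=(r,c_1,\ch_2)$, taken up to numerical equivalence. We set
$$j=\frac{p\,c_1\cdot F}{r},\qquad \mu=\frac{c_1\cdot C_\infty}{r},\qquad \Delta=\frac{c_1^2}{2r}-\ch_2=\frac{r(2j\mu-j^2)}{2p}-\ch_2 .$$
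The numbers $rj$, $r\mu$ and $2p\ch_2$ are integers. For $t\ge0$ let $\mu_t=\mu+tj$. This is the slope for the class $C_\infty+tpF$, which is ample for $t>0$. Twisting by $\cO(D)$ adds $1$ to both $j$ and $\mu$.

Given a decomposition $\gamma=\gamma_1+\dots+\gamma_m$ into classes of positive rank, put
$$h_i=\sum_{l\le i}r_l\bigl(\mu_t(\gamma_l)-\mu_t(\gamma)\bigr).$$
Summation by parts gives
\begin{equation}\label{disc}
p\Delta(\gamma)=p\sum_i\Delta(\gamma_i)+\sum_{i<m}(j_{i+1}-j_i)h_i+\Bigl(t+\frac12\Bigr)\sum_i r_i(j_i-j)^2 .
\end{equation}

\subsection{Structure of the moduli stacks}
A \emph{Higgs sheaf} is a torsion-free sheaf $E$ with a morphism $\phi\colon E\to E\otimes\Omega$. Semistability is tested on $\phi$-invariant subsheaves. On the generic fibre of $\pi$ the sheaf $E$ splits into line bundles $\cO(jD)$. We call $E$ \emph{balanced} if they are all equal. We call $t\ge0$ a \emph{wall} for $\gamma$ if there is a decomposition with all $\Delta(\gamma_i)\ge0$, all $\mu_t(\gamma_i)$ equal, and the $j_i$ not all equal.

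\begin{prop}\label{bounded} Fix a class $\gamma$.
\begin{enumerate}
\item The $\mu_t$-semistable Higgs sheaves of class $\gamma$ form a bounded family, which is empty if $\Delta(\gamma)<0$.
\item For $t\gg0$ they are balanced and have $\phi=0$.
\item There are finitely many walls, each defined by finitely many decompositions. Semistability does not change between walls.
\end{enumerate}
\end{prop}

\begin{proof}
A balanced sheaf is an iterated extension of torsion-free sheaves of rank one with the same $j$. Hence it has $\Delta\ge0$, by \eqref{disc}.

Any $E$ has a filtration with balanced factors and $j_1>\dots>j_m$. Since $\Omega$ is negative on the fibres, $\phi$ maps each step into the previous one. If $(E,\phi)$ is semistable, then $h_i\le0$, so all terms on the right of \eqref{disc} are nonnegative. Thus $\Delta(\gamma)\ge0$, the $j_i$ and $h_i$ are bounded, and $m=1$ for large $t$.

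The inverse image of any subsheaf of a factor is $\phi$-invariant, so $\mu_t$ is bounded above on such subsheaves. Therefore $\mu_t$, $j$ and $\mu_{t+1}$ are uniformly bounded above on all subsheaves of $E$. Boundedness now follows from \cite[\S4]{Ni}.

The first part of (3) follows from \eqref{disc} with $h_i=0$. For a fixed Higgs sheaf, the pairs $(\mu,j)$ of its subobjects lie in a lattice and are bounded above, so only finitely many are maximal. Its Harder--Narasimhan filtration for $\mu_{t'}$ is therefore constant for $t'$ close to $t$ on a given side, and refines the one for $\mu_t$. If a $\mu_t$-semistable sheaf becomes unstable, its factors exhibit $t$ as a wall.
\end{proof}

We write $t^\pm$ for a rational value close to $t$ on the indicated side. Let $\N^t_\gamma$ be the stack of $\mu_t$-semistable Higgs sheaves of class $\gamma$.

Sheaves that differ by a twist by $\cO(D)$ agree on $X$. To count instantons on $X$ we therefore use the stack
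$$\W_\gamma=\{\text{Higgs sheaves of class $\gamma$ whose Harder--Narasimhan $\mu$-slopes lie in $[0,1)$}\}.$$
By \eqref{disc}, the stacks $\W_\gamma$ and $\N^0_\gamma$ are finite unions of Harder--Narasimhan strata for $\mu_{0^+}$. They are stable under generization. Hence they are open and of finite type.

Higgs sheaves are compactly supported sheaves $\mathcal E$ on the total space of $\Omega$. This threefold has canonical bundle $\cO(-D)$, and away from $D$ it is the Calabi--Yau threefold of Section \ref{phys}. We give our stacks the derived structure of moduli of sheaves on this threefold. On $\N^t_\gamma$ and $\W_\gamma$, comparison of slopes gives
$$\Ext^3(\mathcal E,\mathcal E)=\Hom(\mathcal E,\mathcal E(-D))^\vee=0,$$
so these stacks are quasi-smooth. By Serre duality, the class of the tangent complex is
\begin{equation}\label{tangent}
\TT=T-T'^{\vee},\qquad T=-\RHom(E,E),\qquad T'=-\RHom(E,E(-D)).
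\end{equation}
Here $T'$ is the virtual tangent space to the moduli of framed sheaves, and
\begin{equation}\label{boundary}
T-T'=-\textstyle\sum_\alpha\RHom_\Sigma(V_\alpha,V_\alpha).
\end{equation}
The virtual dimension is thus $(g-1)\sum r_\alpha^2$, where $r_\alpha=\rk V_\alpha$.

\subsection{Nonabelian localization}
For a perfect complex $G$ write $[G]=(-1)^{\rk G}\det G$. We use the following theorem of Halpern-Leistner, \cite[Thm.~5.1]{HL}; see also \cite[Thm.~5.6]{KM}.

\emph{Let $\mathfrak X$ be a quasi-smooth quotient stack of finite type with a $\Theta$-stratification with centres $\mathfrak Z$, the semistable locus included. Suppose that perfect complexes on the centres have finite-dimensional cohomology. Then so does every perfect complex $G$ on $\mathfrak X$, and}
\begin{equation}\label{nal}
\chi(\mathfrak X,G)=\sum_{\mathfrak Z}\chi\bigl(\mathfrak Z,\ G\otimes\Sym(\TT_+\oplus\TT_-^\vee)\otimes[\TT_+]\bigr).
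\end{equation}
Here $\TT_\pm$ are the two moving parts of the tangent complex, and $\TT_+$ is the one normal to the stratum. Only finitely many symmetric powers contribute.

We apply this to Harder--Narasimhan stratifications. The centre of a stratum is a product of semistable stacks. If $E_1,\dots,E_m$ are the factors in order of decreasing slope, then $\TT_+$ consists of the terms that go from $E_i$ to $E_l$ with $i<l$.

Let us check the finiteness hypothesis. For rational $t>0$, slope stability is refined by Gieseker stability in the sense of \cite{Ni}, with generating sheaf $\bigoplus_{\alpha=0}^{p-1}\cO(\alpha D)$. All Higgs fields are nilpotent. Hence Gieseker semistable Higgs sheaves form an open and closed substack of the stack of semistable sheaves on $\mathbb P(\cO\oplus\Omega)$, which has a projective good moduli space \cite{Ni}. The theorem, applied to the Gieseker stratification, gives finiteness on products of stacks $\N^t_\gamma$ with $t>0$. Applied again, it gives finiteness on $\N_\gamma^0$ and $\W_\gamma$.

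\section{Indices}\label{indices}

\subsection{Defining the indices}
Fix a theta characteristic $K^{1/2}$ on $\Sigma$. For a family $V$ of sheaves of rank $n$ and degree $e$ on $\Sigma$ put
$$\lambda(V)=\det R\Gamma(\Sigma,V\otimes K^{1/2}),\qquad \varpi(V)=(-1)^{(n-1)e}\,\lambda(V)^n\otimes\lambda(\det V)^{-1}.$$
Up to sign, $\varpi$ is a square root of the canonical bundle of the stack of bundles on $\Sigma$. For an integer $k\ge1$ define the signed line bundle
$$\cL_k=[T']^{-1}\otimes\bigotimes_\alpha\lambda(V_\alpha)^{-k}\otimes\varpi(V_\alpha).$$

Let $f$ be a symmetric function of $r$ points $(z_a,\alpha_a)\in\C^*\times\Z/p$ which is a Laurent polynomial in the $z_a$. For each choice of the ranks $r_\alpha$ it is a virtual character of $\prod GL(r_\alpha)$. Let $f(V)$ be a class with this character, built from the derived fibres of the $V_\alpha^\vee$ at points of $\Sigma$ by means of duals, tensor products, Schur functors and determinants. We set
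$$\chi^t_\gamma(f)=\chi(\N^t_\gamma,\cL_k\otimes f(V)),\qquad \chi^{\W}_\gamma(f)=\chi(\W_\gamma,\cL_k\otimes f(V)).$$
The proof of Theorem \ref{index} will show, by induction on the rank, that these numbers do not depend on the choice of $f(V)$. Because of the scalar automorphisms, they only see the part of $f$ of total degree $-kr\mu$.

For two such functionals, in $r'$ and $r''$ points, define an associative product by
\begin{equation}\label{star}
(\chi'*\chi'')(f)=(\chi'\otimes\chi'')\Bigl(f\prod_{\substack{a\le r'<b\\ \alpha_a=\alpha_b}}\bigl((1-z_a/z_b)(1-z_b/z_a)\bigr)^{1-g}\Bigr).
\end{equation}
The kernel is expanded in the region $|z_a|<|z_b|$, and only finitely many of its terms contribute.

\subsection{Contribution of a stratum}

\begin{lemma}\label{stratum}
In \eqref{nal} with $G=\cL_k\otimes f(V)$, the stratum of $\mu_t$-Harder--Narasimhan type $(\gamma_1,\dots,\gamma_m)$ contributes $(\chi^t_{\gamma_1}*\dots*\chi^t_{\gamma_m})(f)$.
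\end{lemma}

\begin{proof}
By \eqref{tangent} we have $\TT_\pm=T_\pm-(T'_\mp)^\vee$. Hence
$$\TT_++\TT_-^\vee=(T-T')_++(T-T')_-^\vee,\qquad [\TT_+]\otimes[T'_+]^{-1}\otimes[T'_-]^{-1}=[(T-T')_+].$$
By \eqref{boundary}, both expressions depend only on the restrictions to $D$.

Fix $\alpha$ and $i<l$, and let $V$, $V'$ be the $\alpha$-components of $E_i|_D$, $E_l|_D$. Represent $K^{1/2}$ by a divisor $\sum m_o\,o$, and put $U=\sum m_o(V^\vee\otimes V')_o$. The character of $U$ is $(g-1)\sum z_a/z_b$, where $a$ and $b$ run over the points that belong to $V$ and $V'$. By Serre duality on $\Sigma$, the pair $(V,V')$ contributes
$$\RHom(V,V'\otimes K_\Sigma)-\RHom(V,V')=2U$$
to the first expression. It contributes $[\RHom(V,V'\otimes K^{1/2})]^{-1}\otimes[U]$ to the second.

For classes $A,B$ of rank zero, $\lambda(A\otimes B)$ is the Deligne pairing of $\det A$ and $\det B$ \cite[\S7]{De}. Together with $\lambda(V^\vee)\simeq\lambda(V)$ this gives, signs included,
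$$\varpi(V\oplus V')=\varpi(V)\otimes\varpi(V')\otimes[\RHom(V,V'\otimes K^{1/2})].$$
So the determinant of cohomology cancels. Besides $f(V)$ and the line bundles $\cL_k$ of the factors, there remains $\Sym(2U)\otimes[U]$. Its character is
$$\prod(1-z_a/z_b)^{2-2g}(-z_a/z_b)^{g-1},$$
which is the kernel in \eqref{star}. The K\"unneth formula finishes the proof.
\end{proof}

We obtain the wall-crossing formula
\begin{equation}\label{wc}
\chi^t_\gamma=\sum\chi^{t^\pm}_{\gamma_1}*\dots*\chi^{t^\pm}_{\gamma_m}.
\end{equation}
The sum runs over the decompositions of $\gamma$ with all $\mu_t(\gamma_i)$ equal and $\pm j_1>\dots>\pm j_m$. For $t=0$ only the upper sign is used.

\subsection{The torus action}
Let $\Bun^{ss}_{r,e}$ be the stack of semistable bundles of rank $r$ and degree $e$ on $\Sigma$. Define $\varepsilon_n(r)$ by
$$\sum_n\varepsilon_n(r)Q^n=\hat\eta^{\,r(2g-2)},$$
with $\varepsilon_n(r)=0$ unless $n$ is a nonnegative integer.

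\begin{prop}\label{fibre}
Let $t\gg0$. If $j\notin\Z$, then $\chi^t_\gamma=0$. If $j\in\Z$, then
$$\chi^t_\gamma(f)=\varepsilon_{\Delta}(r)\ \chi\bigl(\Bun^{ss}_{r,r\mu},\ \lambda^{-k}\otimes\varpi\otimes f(V)\bigr),$$
where all points carry the label $\alpha=j$.
\end{prop}

\begin{proof}
By Proposition \ref{bounded} all sheaves are balanced, so $j\in\Z$ or the stack is empty. For balanced $E$ the groups $\Ext^2(E,E)$, $\Hom(E,E(-D))$ and $\Ext^2(E,E(-D))$ vanish. The stack $\M$ of semistable sheaves is then smooth, and $T'$ is a vector bundle on it. The structure sheaf of $\N^t_\gamma$ pushes forward to $\bigoplus\Lambda^iT'[i]$. Its product with $[T']^{-1}$ is the Euler class $\Lambda_{-1}T'^\vee$.

The vector field $\vartheta$ that generates the scaling of the fibres vanishes along $D$. Contracting it with the Atiyah class gives a section of $T'$. This section vanishes at $E$ if and only if $\vartheta$ lifts to a derivation $E\to E(-D)$. In that case, divide the derivation by a local equation of $D$. The Fitting ideals of $E$ are then invariant under a vector field transverse to $D$, so $E$ is locally free along $D$.

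On the open substack of sheaves that are locally free along $D$, restriction to $D$ is smooth and representable, with relative tangent bundle $T'$. Its fibres are moduli spaces of framed sheaves. Our section is the vector field of the $\C^*$-action on these fibres. Its zero scheme is therefore the relative fixed locus $\mathfrak F$, which is smooth, and the excess bundle is the relative tangent bundle of $\mathfrak F$.

To describe $\mathfrak F$ we may assume $j=0$. For a fixed point, $E^{\vee\vee}$ is equivariant with weight zero on $D$ and is trivial on the general fibre. So it has weight zero on $C$ as well, and $E^{\vee\vee}=\pi^*V$. Hence $E|_X=\bigoplus_{i\ge0}V^{(i)}\otimes L^{-i}$ for a chain
$$V^{(0)}\subset V^{(1)}\subset\dots\subset V$$
whose colengths are finite and add up to $\Delta$. The sheaf $E$ is semistable exactly when $V$ is. Thus $\rho\colon\mathfrak F\to\Bun^{ss}_{r,r\mu}$ is a union of relative nested Quot schemes, and it remains to compute $\sum(-1)^{a+b}R^b\rho_*\Omega^a_\rho$.

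Each component of $\mathfrak F$ is dominated, generically finitely, by the space of complete flags of subsheaves. That space is an iterated projective bundle over $\Sigma^\Delta\times\Bun^{ss}_{r,r\mu}$, so its Hodge bundles are trivial. The Hodge bundles of $\mathfrak F$ are direct summands of these. They are trivial too, because all regular functions on $\Bun^{ss}_{r,r\mu}$ are constant.

The alternating sum is therefore the Euler number of a fibre of $\rho$. This equals the Euler number of the scheme of quotients of length $\Delta$ of a rank $r$ bundle on $X$. Since $X$ has Euler number $2-2g$, it is $\varepsilon_\Delta(r)$.
\end{proof}

\subsection{Computing the indices}
A \emph{letter} is a triple of integers $\ell=(n,j,d)$ with $n\ge1$. It stands for the bundles $\pi^*V(jD)$, where $V$ is any bundle of rank $n$ and degree $d$, stable or not. Its class has rank $n$, $c_1=njD+dF$ and $\Delta=0$. We put $e=n\mu=d+nj$. A \emph{word} is a sequence $w=\ell_1\cdots\ell_m$, and $\gamma(w)$ is the sum of the classes of its letters.

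To a word of rank $r$ we attach the functional
\begin{equation}\label{word}
\langle w,f\rangle_k=k^{r(g-1)}\sum_\zeta\oint_{|u_1|<\dots<|u_m|}\ \prod_{i=1}^m\frac{k\,u_i^{ke_i}\,du_i}{2\pi\ii\,n_i!\,u_i}\ f\prod_{\substack{a\ne b\\ \alpha_a=\alpha_b}}(1-z_a/z_b)^{1-g}.
\end{equation}
Here $\ell_i$ contributes the points $u_i\zeta_{i,1},\dots,u_i\zeta_{i,n_i}$, all with label $j_i \bmod p$. For each $i$ the $\zeta_{i,1},\dots,\zeta_{i,n_i}$ run over the tuples of distinct $k$-th roots of unity with $\zeta_{i,1}=1$. Concatenation of words corresponds to the product $*$.

Using the numbers $h_i$ of the decomposition of $\gamma(w)$ into letters, set
$$S_t(w)=\prod_{i<m}\bigl(\mathbf 1_{j_i>j_{i+1}}-\mathbf 1_{h_i>0}\bigr).$$
These are Joyce's coefficients \cite[\S4]{Jo}. If $S_t(w)\ne0$, then for every $i$
\begin{equation}\label{support}
\text{either } j_i\le j_{i+1}\text{ and }h_i>0,\qquad\text{or } j_i>j_{i+1}\text{ and }h_i\le0 .
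\end{equation}

\begin{thm}\label{index}
For all $t\ge0$, $k\ge1$ and $\gamma$,
$$\chi^t_\gamma(f)=\sum_{n\ge0}\varepsilon_n(r)\sum_{\gamma(w)=\gamma+n[\mathrm{pt}]}S_t(w)\,\langle w,f\rangle_k .$$
\end{thm}

\begin{proof}
\emph{Convergence.} By \eqref{support} and \eqref{disc}, words with $S_t(w)\ne0$ have $\Delta(\gamma(w))\ge0$. In a given class their $j_i$ are bounded and their $h_i$ are bounded below. Take $|u_i|=e^{i\epsilon}$ with any $\epsilon>0$. Then $\prod|u_i|^{ke_i}=O(e^{-k\epsilon\sum h_i})$. So the series converges absolutely, and is bounded by a constant times the supremum of $|f|$ on these contours.

\emph{The formal recursion.} Work in the algebra of all infinite linear combinations of words. Put
$$\sA^{(j)}=1+\sum_{n,d}(n,j,d),\qquad \sA=\cdots\sA^{(1)}\sA^{(0)}\sA^{(-1)}\cdots .$$
Induction on the rank gives a unique factorization
\begin{equation}\label{factor}
\sA=\prod_{\nu\text{ decreasing}}\Bigl(1+\sum_{\mu_t(\gamma)=\nu}\sW^t_\gamma\Bigr),
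\end{equation}
where $\sW^t_\gamma$ involves only words of class $\gamma$.

The standard solution of this recursion \cite[Thm.~5.1]{Re} is $\sW^t_\gamma=\sum(-1)^{s-1}\sA_{\gamma_1}\cdots\sA_{\gamma_s}$. Here the $\sA_{\gamma_i}$ are homogeneous components, and the sum runs over the decompositions whose proper initial sums all have slope greater than $\mu_t(\gamma)$. In a given word, the $i$-th gap either lies inside a factor, which requires $j_i>j_{i+1}$, or separates two factors, which requires $h_i>0$ and costs a sign. Hence
$$\sW^t_\gamma=\sum_{\gamma(w)=\gamma}S_t(w)\,w .$$
The factorizations for $t^\pm$ refine the one for $t$, and the series $\sum_n\varepsilon_n(r)Q^n$ are multiplicative in $r$. So the right-hand side of the theorem satisfies \eqref{wc}. It also vanishes for $\Delta<0$, and hence changes only at walls.

By induction on $r$, the difference of the two sides of the theorem is therefore independent of $t$. We may take $t\gg0$.

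\emph{Large $t$.} By \eqref{disc}, only words with all $j_i=j$ now occur, and $\sW^t_\gamma$ is the term of class $\gamma$ in the factorization of $\sA^{(j)}$ by the slope $\mu$.

Let $\Bun_{n,e}$ be the stack of all bundles of rank $n$ and degree $e$. The line bundle $\lambda^{-k}\otimes\varpi$ is admissible in the sense of \cite{TW}, and its shifted level is $k$ times the standard form. The formula of Teleman and Woodward \cite[Thm.~2.15, Rem.~2.5]{TW} reads
$$\sum_e\chi(\Bun_{n,e},\lambda^{-k}\otimes\varpi\otimes f(V))=k^{n(g-1)}\sum_{z}f(z)\prod_{a\ne b}(1-z_a/z_b)^{1-g},$$
where $z$ runs over the sets of $n$ distinct $k$-th roots of unity. The index does not depend on the points of $\Sigma$ used in $f(V)$ \cite[Lemma~1.5]{TW}. Taking the part of $f$ of degree $-ke$, we see that the index on $\Bun_{n,e}$ is $\langle(n,j,d),f\rangle_k$.

Formula \eqref{nal} holds on $\Bun_{n,e}$ for these classes \cite[(1.12)]{TW}, and the proof of Lemma \ref{stratum} applies with $T'=0$. So the indices of the stacks $\Bun^{ss}$ satisfy the same recursion as the functionals $\langle\sW^t_\gamma,\cdot\rangle_k$. All words in this recursion have $h_i>0$, so it converges absolutely. By induction on the rank the two families of functionals agree. Proposition \ref{fibre} completes the proof.
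\end{proof}

Let $\sW=\sum c(w)\,w$ be the product of the factors with $0\le\nu<1$ in \eqref{factor}, for $t=0$. Stratifying $\W_\gamma$ by $\mu_{0^+}$ and using Lemma \ref{stratum}, we obtain:

\begin{corol}\label{window}
$\displaystyle\ \chi^\W_\gamma(f)=\sum_{n\ge0}\varepsilon_n(r)\sum_{\gamma(w)=\gamma+n[\mathrm{pt}]}c(w)\,\langle w,f\rangle_k$. \qed
\end{corol}

\section{The partition function}\label{partition}

\subsection{Defining the partition function}
Because of reducible instantons, $\W_\gamma$ is in general an Artin stack. We define integration over it as the large level limit of the index. This is how Witten's integrals over moduli of bundles \cite{Wi} are recovered in \cite{TW}.

Let $\Phi$ be a symmetric function of $r$ points $(x_a,\alpha_a)\in\C\times\Z/p$. Assume that it is holomorphic for $|\re x_a|<\frac12$, with Gaussian decay in $\im x$ on closed substrips. Put
$$\Phi_k(z,\alpha)=\Bigl(\frac\kappa k\Bigr)^{(g-1)\sum r_\alpha^2}\sum_{x\,:\ e^{\kappa x_a/k}=z_a}\Phi(x,\alpha).$$
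This function is holomorphic near the unit torus. By the bound in the proof of Theorem \ref{index}, the functional $\chi^\W_\gamma$ can be applied termwise to its Laurent series. We define
\begin{equation}\label{integral}
\int_{\W_\gamma}e^{\kappa\omega}\,\Phi=\lim_{k\to\infty}\chi^\W_\gamma(\Phi_k).
\end{equation}
The limit is shown to exist in Lemma \ref{limit}.

\begin{remark}
The notation has the following origin. Let $\omega$ be the first Chern class of $\bigotimes\lambda(V_\alpha)^{-1}$, and let the $x_a$ be the Chern roots of the fibres of the $V_\alpha^\vee$. If all sheaves in $\W_\gamma$ are stable, as happens for $r\mu=r-1$, then $\W_\gamma$ is a $\C^*$-gerbe over a projective scheme $N$. The leading term in $k$ of the virtual Riemann--Roch formula is then
$$\pm\int_{\ii\R}\frac{d\xi}{2\pi\ii}\int_{[N]^{\mathrm{vir}}}e^{\kappa(\omega+r\mu\xi)}\,\Phi(x_1+\xi,\dots,x_r+\xi),$$
where the sign on each component is that of $\cL_k$. We shall not use this description.
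\end{remark}

Write $s_a=x_a+\alpha_a\in\C/p\Z$. The Chern--Simons integrand is
$$\Phi_{\mathrm{CS}}=\psi(e^{2\pi\ii s/p})\ e^{\frac\kappa2\sum x_a^2}\prod_{a\ne b}\Bigl(2\sin\frac{\pi(s_a-s_b)}p\Bigr)^{1-g}\prod_{\substack{a\ne b\\ \alpha_a=\alpha_b}}(x_a-x_b)^{g-1}.$$
Its singularities in the strip are removable. When all labels agree, the last two products are the $\hat A$-class of $\Bun$, up to a constant and a rescaling of the cohomological degree. Then $e^{\kappa\omega}\Phi_{\mathrm{CS}}$ has the form found by Beasley and Witten \cite{BW}.

The \emph{instanton partition function} of $X$ is
\begin{equation}\label{zinst}
Z^{\mathrm{inst}}=\sum_{\rk\gamma=r}Q^{-\ch_2(\gamma)}\,e^{-2\pi\ii v\,c_1(\gamma)\cdot C}\int_{\W_\gamma}e^{\kappa\omega}\,\Phi_{\mathrm{CS}}.
\end{equation}

\subsection{The large level limit}
Let $\delta=1/(2r+2)$. For $s\in\C^r$ put
$$\Psi(s)=\psi(e^{2\pi\ii s/p})\ e^{\frac\kappa2\sum s_a^2}\prod_{a\ne b}\Bigl(2\sin\frac{\pi(s_a-s_b)}p\Bigr)^{1-g}.$$
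For a word of rank $r$ define
\begin{equation}\label{I}
I(w)=\sum_\nu\int_{\re y_i=j_i+i\delta}\ \prod_{i=1}^m\frac{\kappa\,dy_i}{2\pi\ii\,n_i!}\,e^{(\kappa y_i-2\pi\ii v)d_i}\ \Psi(s).
\end{equation}
Here $\ell_i$ contributes the points $s=y_i+2\pi\ii\nu_{i,c}/\kappa$, for $c=1,\dots,n_i$. For each $i$ the $\nu_{i,c}$ run over the tuples of distinct integers with $\nu_{i,1}=0$. We set $I(w)=0$ for words of any other rank.

\begin{lemma}\label{limit}
The limits \eqref{integral} exist. The series \eqref{zinst} and $I(\sW)=\sum c(w)I(w)$ converge absolutely, and
$$Z^{\mathrm{inst}}=\kappa^{r(g-1)}\,\hat\eta^{\,r(2g-2)}\,I(\sW).$$
\end{lemma}

\begin{proof}
In \eqref{word} put $u_i=e^{\kappa\xi_i/k}$ with $\re\xi_i=i\delta$, and unfold the sum that defines $\Phi_k$. This gives
\begin{equation}\label{unfold}
\langle w,\Phi_k\rangle_k=\kappa^{r(g-1)}\sum_\nu\int\prod_i\frac{\kappa\,e^{\kappa e_i\xi_i}d\xi_i}{2\pi\ii\,n_i!}\ \Phi\prod_{\substack{a\ne b\\ \alpha_a=\alpha_b}}\Bigl(\frac{2k}\kappa\sinh\frac{\kappa(x_a-x_b)}{2k}\Bigr)^{1-g}.
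\end{equation}
The points are $x=\xi_i+2\pi\ii\nu_{i,c}/\kappa$, and for each $i$ the $\nu_{i,c}$ are distinct modulo $k$.

Each expression in parentheses tends to $x_a-x_b$. Uniformly in $k$, its modulus is $O(|x_a-x_b|)$, and it is at least $\delta$ for points of different letters and at least $4/\kappa$ for points of the same letter. So we may pass to the limit under the integral.

Now take $\Phi=\Phi_{\mathrm{CS}}$ and substitute $y_i=\xi_i+j_i$. The class $\gamma(w)$ has
$$Q^{-\ch_2}=\exp\Bigl(\kappa\sum(n_ij_i^2/2+d_ij_i)\Bigr),\qquad c_1\cdot C=\sum d_i .$$
Hence the limit of \eqref{unfold}, multiplied by the weight of $\gamma(w)$ in \eqref{zinst}, is $\kappa^{r(g-1)}I(w)$. The sum over $n$ in Corollary \ref{window} gives the power of $\hat\eta$.

It remains to find a summable bound over the words of $\sW$ that is uniform in $k$. The coefficients $c(w)$ are bounded. Put $b_i=\re y_i=j_i+i\delta$. The integrals and the sums over $\nu$ are controlled by the Gaussian decay in the imaginary directions. So the weighted term of $w$ is bounded by a constant times
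$$\exp\Bigl(\kappa\sum_i(n_ib_i^2/2+d_ib_i)+2\pi\im v\sum_id_i\Bigr).$$
Since $d_i=n_i(\mu_i-j_i)$ and $0\le\sum n_i\mu_i<r$, the exponent equals
$$\kappa\sum n_ib_i\mu_i-\frac\kappa2\sum n_ij_i^2+O\Bigl(1+\sum|j_i|\Bigr).$$

A word of $\sW$ is a concatenation of blocks, each with $S_0\ne0$ and with slope $\bar\mu\in[0,1)$. On a block, with its own numbers $h_i$, summation by parts and \eqref{support} give
$$\sum n_ib_i(\mu_i-\bar\mu)=-\sum(b_{i+1}-b_i)h_i\le-\delta\sum|h_i|.$$
So the bound decays like a Gaussian in the $j_i$ and exponentially in the $h_i$. These numbers lie in a lattice, and they determine the word up to a bounded number of choices. Dominated convergence proves the lemma for $\Phi_{\mathrm{CS}}$. For fixed $\gamma$ the $j_i$ are bounded, and the same estimate gives the existence of \eqref{integral} for any $\Phi$.
\end{proof}

\subsection{Computing the partition function}
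Let $\sigma$ be the automorphism of the algebra of words given by $\sigma(n,j,d)=(n,j+1,d)$. It represents the twist by $\cO(D)$, and it raises $\mu$ by one.

\begin{lemma}\label{trace}
For all words $u,w$ one has $I(\sigma(u)\,w)=I(w\,u)$.
\end{lemma}

\begin{proof}
In \eqref{I}, the $j_i$ and the order of the letters enter only through the contours. The poles of $\Psi$ lie on the hyperplanes $s_a-s_b\in p\Z$. By Cauchy's theorem we may therefore use any contours $\re y_i=j_i+\epsilon_i$ with
$$\epsilon_1<\dots<\epsilon_m<\epsilon_1+1 .$$
It suffices to treat a single letter $u=(n,j,d)$. In $I(\sigma(u)w)$ its contour is $\re y=j+(1+\delta)$, and the letters of $w$ have the offsets $2\delta,\dots,m\delta$. The sequence $(2\delta,\dots,m\delta,1+\delta)$ is an allowed sequence of offsets for $wu$.
\end{proof}

\begin{thm}\label{main}
For all $r\ge1$, $p\ge1$, $g\ge0$, all $g_s>0$, $v\in\C$ and every $\psi$,
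$$Z^{\mathrm{inst}}=\Bigl(\frac{4\pi^2}{pg_s}\Bigr)^{r(g-1)}\hat\eta^{\,r(2g-2)}\ Z^{q\mathrm{YM}}.$$
\end{thm}

\begin{proof}
By Lemma \ref{limit} we must show that $I(\sW)=Z^{q\mathrm{YM}}$.

For $b\in\R$, let $G_{\ge b}$ be the group of series with constant term $1$ whose nonempty words all have slope $\mu\ge b$. Define $G_{<b}$ likewise. Every series with constant term $1$ factors uniquely as an element of $G_{\ge b}$ times an element of $G_{<b}$. Let $P_b$ be the first factor of $\sA$. Then $\sW=P_1^{-1}P_0$.

Fix a finite set $\Lambda$ of pairs $(n,d)$, and set to zero all letters with $(n,d)\notin\Lambda$. This operation is compatible with $\sigma$ and with the factorizations. Choose $R$ so that the remaining letters have $\mu\ge1$ for $j\ge R$ and $\mu<0$ for $j\le-R$. Write
$$B=\sA^{(R-1)}\cdots\sA^{(-R)}=PM,\qquad P\in G_{\ge0},\quad M\in G_{<0}.$$
The series $P$ and $P^{-1}$ have only finitely many words of rank at most $r$. In evident notation,
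$$\sA=\sA^{(>R)}\sA^{(R)}\,B\,\sA^{(<-R)}=\sA^{(>R)}\,\sigma(B)\,\sA^{(\le-R)} .$$
Hence $P_0=\sA^{(>R)}\sA^{(R)}P$ and $P_1=\sA^{(>R)}\sigma(P)$, and so
$$\sW=\sigma(P)^{-1}\,\sA^{(R)}\,P .$$
Lemma \ref{trace} gives $I(\sW)=I(\sA^{(R)})=I(\sA^{(0)})$.

Now let $\Lambda$ exhaust all pairs. By absolute convergence, the full series satisfies
$$I(\sW)=\sum_{d\in\Z}I\bigl((r,0,d)\bigr).$$
For a single letter the integrand is entire in $y$, and we may take $y=2\pi\ii x/\kappa$ with $x\in\R$. Poisson summation gives
$$I(\sW)=\frac1{r!}\sum_\nu\sum_d\int_\R e^{2\pi\ii(x-v)d}\,\Psi\Bigl(\frac{2\pi\ii}\kappa(x+\nu)\Bigr)dx=\sum_n\Psi\Bigl(\frac{2\pi\ii n}\kappa\Bigr),$$
where $n$ runs over the subsets of $v+\Z$ with $r$ elements. At $s=2\pi\ii n/\kappa$ we have
$$e^{\kappa s_a^2/2}=e^{-pg_sn_a^2/2},\qquad e^{2\pi\ii s_a/p}=e^{-g_sn_a},\qquad \sin\frac{\pi(s_a-s_b)}p=\ii\sinh\frac{g_s(n_a-n_b)}2 .$$
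The last sum is therefore \eqref{qym}.
\end{proof}

\section{Some comparisons and consequences}\label{checks}

\subsection{Stacky Hirzebruch surfaces}
For $g=0$ the kernel in \eqref{star} is a Laurent polynomial, and $*$ is commutative. In this case
$$\chi^t_\gamma=\frac1{r!}\sum\chi^t_{\gamma_1}*\dots*\chi^t_{\gamma_r},$$
summed over the decompositions into classes of rank one with equal $\mu_t$. For $t\gg0$ this follows from Proposition \ref{fibre} and Weyl's integration formula, and it is preserved by \eqref{wc}. The rank one classes with $0\le\mu<1$ have $c_1=\frac jpC$. Hence, class by class,
$$Z^{\mathrm{inst}}=\frac1{r!}\sum_{\alpha\in(\Z/p)^r}\ \int_{(\ii\R)^r}\Phi_{\mathrm{CS}}(x,\alpha)\frac{d^rx}{(2\pi\ii)^r}\ \cdot\ \frac1{\hat\eta^{\,2r}}\sum_{j\equiv\alpha}Q^{\sum j_a^2/2p}\,e^{2\pi\ii v\sum j_a}.$$
The integral is the Chern--Simons amplitude of the lens space around the flat connection $\alpha$. The last factor is the generating function of the Euler characteristics of the moduli spaces of framed sheaves with that holonomy \cite{BPT,BS}. Thus in genus zero our definition reproduces the expansion of \cite{GSST}, completed by the point-like instantons of \cite{BPT}.

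\subsection{The rank 2 case}
For $g\ge2$ there is no such product structure. Take $r=2$ and $c_1=F$, and let $\Phi$ be supported on trivial holonomy. All sheaves in $\W_\gamma$ are then stable.

The words with constant $j$ give $\Bun^{ss}_{2,1}$. The other words pair up into commutators of two letters of rank one. Only the pairs with $j_1=-j_2=pl>0$ and $\mu_2-\mu_1=b>0$ contribute. Here $b$ is odd and $\Delta=pl^2+lb$. In the limit of \eqref{unfold} a commutator is a residue, and we find
\begin{multline*}
\sum_\Delta Q^\Delta\int_{\W_\gamma}e^{\kappa\omega}\Phi=(-1)^{g-1}\kappa^{2g}\,\hat\eta^{\,4g-4}\int_{\ii\R}\frac{e^{\kappa\xi}d\xi}{2\pi\ii}\ \operatorname*{Res}_{x=0}\ \frac{\Phi(\xi-\frac x2,\xi+\frac x2)}{x^{2g-2}}\\
\times\Bigl(-\frac1{4\sinh(\kappa x/2)}+\sum_{l\ge1}\ \sum_{b>0\text{ odd}}Q^{pl^2+lb}\sinh\frac{\kappa bx}2\Bigr)dx .
\end{multline*}
The first term in parentheses is the residue form of Witten's formula for the moduli space of stable bundles on $\Sigma$ \cite{Wi}. For $g=2$ it gives the expected volume $1/48$, with the sign of $\varpi$. The second term is an Appell--Lerch sum. It counts nonabelian instantons on $X$, and its residue vanishes for $g\le1$.

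\subsection{Black hole counting}
By Theorem \ref{main}, the large $r$ factorization of \eqref{qym} derived in \cite{AOSV} is a statement about virtual counts of two-dimensional sheaves on the local curve $L\oplus L^{-1}K_\Sigma\to\Sigma$. We have added nothing to that factorization itself. Our partition function is defined algebraically, and we have not compared it with a count of solutions of the Vafa--Witten equations for a complete metric on $X$.

\begin{thebibliography}{99}
\bibitem{AOSV} M. Aganagic, H. Ooguri, N. Saulina, C. Vafa, \emph{Black holes, $q$-deformed 2d Yang--Mills, and non-perturbative topological strings}, Nucl. Phys. B 715 (2005); hep-th/0411280.
\bibitem{BW} C. Beasley, E. Witten, \emph{Non-abelian localization for Chern--Simons theory}, J. Differential Geom. 70 (2005).
\bibitem{BlT} M. Blau, G. Thompson, \emph{Chern--Simons theory on $S^1$-bundles: abelianisation and $q$-deformed Yang--Mills theory}, JHEP 05 (2006) 003.
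\bibitem{BoT} G. Bonelli, A. Tanzini, \emph{Topological gauge theories on local spaces and black hole entropy countings}, Adv. Theor. Math. Phys. 12 (2008).
\bibitem{BPT} U. Bruzzo, R. Poghossian, A. Tanzini, \emph{Poincar\'e polynomial of moduli spaces of framed sheaves on (stacky) Hirzebruch surfaces}, Comm. Math. Phys. 304 (2011); arXiv:0909.1458.
\bibitem{BS} U. Bruzzo, F. Sala, \emph{Framed sheaves on projective stacks}, with an appendix by M. Pedrini, Adv. Math. 272 (2015).
\bibitem{De} P. Deligne, \emph{Le d\'eterminant de la cohomologie}, Contemp. Math. 67 (1987).
\bibitem{FMP} F. Fucito, J. F. Morales, R. Poghossian, \emph{Instanton on toric singularities and black hole countings}, JHEP 12 (2006) 073.
\bibitem{GSST} L. Griguolo, D. Seminara, R. J. Szabo, A. Tanzini, \emph{Black holes, instanton counting on toric singularities and $q$-deformed two-dimensional Yang--Mills theory}, Nucl. Phys. B 772 (2007); hep-th/0610155.
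\bibitem{HL} D. Halpern-Leistner, \emph{Remarks on $\Theta$-stratifications and derived categories}, arXiv:1502.03083.
\bibitem{Jo} D. Joyce, \emph{Configurations in abelian categories IV}, Adv. Math. 217 (2008).
\bibitem{KM} I. Karpov, M. Moreira, \emph{Generalized $K$-theoretic invariants and wall-crossing via non-abelian localization}, arXiv:2512.22360.
\bibitem{Mo} S. Mozgovoy, \emph{Invariants of moduli spaces of stable sheaves on ruled surfaces}, arXiv:1302.4134.
\bibitem{Ni} F. Nironi, \emph{Moduli spaces of semistable sheaves on projective Deligne--Mumford stacks}, arXiv:0811.1949.
\bibitem{OSV} H. Ooguri, A. Strominger, C. Vafa, \emph{Black hole attractors and the topological string}, Phys. Rev. D 70 (2004).
\bibitem{Re} M. Reineke, \emph{The Harder--Narasimhan system in quantum groups and cohomology of quiver moduli}, Invent. Math. 152 (2003).
\bibitem{TT} Y. Tanaka, R. P. Thomas, \emph{Vafa--Witten invariants for projective surfaces I: stable case}, J. Algebraic Geom. 29 (2020).
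\bibitem{TW} C. Teleman, C. T. Woodward, \emph{The index formula for the moduli of $G$-bundles on a curve}, Ann. of Math. 170 (2009); math/0312154.
\bibitem{Va} C. Vafa, \emph{Two dimensional Yang--Mills, black holes and topological strings}, hep-th/0406058.
\bibitem{VW} C. Vafa, E. Witten, \emph{A strong coupling test of $S$-duality}, Nucl. Phys. B 431 (1994).
\bibitem{Wi} E. Witten, \emph{Two dimensional gauge theories revisited}, J. Geom. Phys. 9 (1992).
\bibitem{Yo} K. Yoshioka, \emph{The Betti numbers of the moduli space of stable sheaves of rank 2 on a ruled surface}, Math. Ann. 302 (1995).
\end{thebibliography}
\end{document}
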